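\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent\underline{\it #1}\par\smallskip\noindent}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\title{Ghost-free second order theory of $(j,0)\oplus(0,j)$ single high spins\\ in constant electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the second order theory of a charged $(j,0)\oplus(0,j)$ field can be freed of its negative-norm parity partner, for every spin and exactly in the strength of a constant electromagnetic background. For the gyromagnetic ratio $g=2$ we construct a conserved differential operator of finite order which deforms the Weinberg-Joos operator and squares to unity on the solutions. Its $+1$ eigenspace describes a single particle with $2j+1$ polarizations, causal propagation, positive norm and unbroken parity. No further fields are needed. The result covers electric fields of any strength, crossed fields, and invariant magnetic fields obeying $(2j-1)|e|B<m^2$, a bound that cannot be raised. The minimally coupled Weinberg-Joos operator does not have these properties, since already for spin one it becomes indefinite on high Landau levels. The correct operator is obtained from a matrix Riemann-Hilbert problem. We also prove that no such deformation exists for $g\neq2$, and that forward Compton scattering takes the Thomson value for all $j$ and $g$. The finite forward cross section found earlier at $j=\frac32$, $g=\frac23$ is therefore no evidence for $g=1/j$.
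\end{abstract}

\section{Charged high spins in external fields - introductory remarks}\label{sec1}

A theory of a charged massive particle of spin $j$ should propagate $2j+1$ polarizations, respect the light cone, assign positive norms to its states, and conserve parity. For $j>1$ these requirements are hard to reconcile even in a constant electromagnetic field \cite{JS}, \cite{VZ}. In this section we review what the existing methods achieve in four dimensions.

\head{Symmetric tensors and tensor-spinors:}
For an isolated spin-$\frac32$ field, causal actions exact in a constant field strength were found by Porrati and Rahman \cite{PR}, and the construction was developed by Delplanque and Skvortsov \cite{DS}. For higher spins, open strings supply actions in the critical dimension \cite{AN}, \cite{PRS}. Their four-dimensional counterparts contain additional propagating fields \cite{PR2}, \cite{Benakli}.

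\head{Deformed Fierz-Pauli conditions:}
Cortese, Rahman and Sivakumar \cite{CRS} work with a wave equation and subsidiary conditions. For any integer spin they establish algebraic compatibility, causality and the correct number of modes, and find that $g=2$ is required. These criteria do not include the sign of the norm.

\head{Second order equations in $(j,0)\oplus(0,j)$:}
Let $\pi_\mu=i\partial_\mu-eA_\mu$, let $\mathbf J$ be the spin-$j$ matrices, and let $\Phi_L$, $\Phi_R$ be the two chiral halves of the field. The equations
\begin{equation}\label{K}
K_L\Phi_L=0,\qquad K_R\Phi_R=0,\qquad
K_{L,R}=\pi^\mu\pi_\mu-m^2+ge\,\mathbf J\cdot(\mathbf B\pm i\mathbf E),
\end{equation}
follow from the Lagrangian $\Phi_R^\dagger K_L\Phi_L+\Phi_L^\dagger K_R\Phi_R$, which is real up to a divergence. They are causal, because their principal part is the d'Alembertian. Equations of this type were studied by Hurley \cite{Hurley} and Kruglov \cite{Kruglov}.

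Delgado-Acosta and Kirchbach \cite{DK}, later with Banda Guzm\'an \cite{DBK}, derived a second order theory of these fields from projectors on Lorentz tensors. Their spin-$\frac32$ equation is of the form \eqref{K}, since the metric and the Lorentz generators are the only parity-respecting second rank tensor operators on that space. They obtained $g=\frac23$ and a finite forward Compton cross section, which was read in \cite{DK} as a hint of Belinfante's value $g=1/j$.

The system \eqref{K} has twice the required number of solutions. Its conserved form is
\begin{equation}\label{Q}
Q=\int d^3x\,\big(\langle\Phi_R,\Phi_L\rangle+\langle\Phi_L,\Phi_R\rangle\big),\qquad
\langle\chi,\phi\rangle=\chi^\dagger\pi_0\phi+(\pi_0\chi)^\dagger\phi .
\end{equation}
Since $\Phi_R\to-\Phi_R$ preserves \eqref{K} and reverses $Q$, half of the states are ghosts. For a free field they are removed by the Weinberg-Joos equation \cite{WJ}. For $j=\frac12$, $g=2$ they are removed in any background by the Dirac equation \cite{FG}.

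\head{Chiral fields:}
Ochirov and Skvortsov \cite{OS} keep only $(j,0)$ fields. The number of modes is then correct, but hermiticity and parity must be restored order by order in the coupling. For general spin this has been done for three-point amplitudes \cite{Cangemi}, \cite{Delplanque}, and most recently through second order in the field strength \cite{FJOS}.

\medskip
Here we show that in a constant background all four requirements can be met exactly, by adding to \eqref{K} one local subsidiary condition. To our knowledge, this has not been achieved before for any isolated spin $j\geq2$ in four dimensions.

The next section states the result. Section \ref{sec3} constructs the subsidiary condition for parallel fields, and section \ref{sec4} finds the degrees of freedom and their norms. Section \ref{sec5} treats crossed fields. Section \ref{sec6} deals with the gyromagnetic ratio, the critical field and Compton scattering. We end with brief conclusions.

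\section{High spins within the method of a conserved subsidiary condition}\label{sec2}

From now on $m=1$, the field $F=(\mathbf E,\mathbf B)$ is constant, and $g=2$ except in section \ref{sec6}. We write $\pi_1,\pi_2,\pi_3$ for the Cartesian components of $\boldsymbol\pi$, so that $[\pi_0,\pi_i]=ieE_i$ and $[\pi_i,\pi_k]=ie\epsilon_{ikl}B_l$.

\head{The minimally coupled Weinberg-Joos operator:}
The matrices $\Pi=\pi_0+\boldsymbol\sigma\cdot\boldsymbol\pi$ and $\wt\Pi=\pi_0-\boldsymbol\sigma\cdot\boldsymbol\pi$ obey
\begin{equation}
\wt\Pi\Pi=\pi^\mu\pi_\mu+e\boldsymbol\sigma\cdot(\mathbf B+i\mathbf E),\qquad
\Pi\wt\Pi=\pi^\mu\pi_\mu+e\boldsymbol\sigma\cdot(\mathbf B-i\mathbf E).
\end{equation}
Regard $\Phi_L$ as a symmetric spinor of rank $2j$. Let $T_W$ act with $\Pi$ on each index and then symmetrize, and define $\wt T_W$ likewise from $\wt\Pi$. Using $\Pi(\wt\Pi\Pi)=(\Pi\wt\Pi)\Pi$ on one index after another gives
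\begin{equation}\label{TW}
K_RT_W=T_WK_L,\qquad K_L\wt T_W=\wt T_WK_R .
\end{equation}
This is the mechanism that singles out $g=2$ in \cite{AN}, \cite{CRS}. At $F=0$ the Weinberg-Joos equations read $\Phi_R=T_W\Phi_L$, $\Phi_L=\wt T_W\Phi_R$. For $F\neq0$ and $j>\frac12$, however, $\wt T_W$ is in general not the inverse of $T_W$ on the solutions of \eqref{K}. Moreover, the condition $\Phi_R=T_W\Phi_L$ lets ghosts through, as eq.~\eqref{det} below shows.

\head{The exact subsidiary condition:}
We call a space of solutions {\em ghost-free} if $Q$ has on it the signs familiar from the Dirac field ($2j$ odd) or the complex scalar ($2j$ even). Thus $Q$ is to be positive definite for fermions. For bosons it is to be positive on particle modes and negative on antiparticle modes. These are the signs for which quantization with the normal statistics has a positive metric. Let $B$ denote the magnetic field strength in a frame with $\mathbf E\parallel\mathbf B$, and put $B=0$ for crossed fields, $\mathbf E\perp\mathbf B$, $|\mathbf E|=|\mathbf B|$.

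\medskip\noindent
{\bf Theorem.} {\it Let $j\geq\frac12$ and $g=2$, and let $F$ be any constant field with
\begin{equation}\label{bound}
(2j-1)|e|B<m^2 .
\end{equation}
There are matrices $T$, $\wt T$, whose entries are polynomials in the $\pi_\mu$ with constant coefficients, such that:
\begin{itemize}
\item[(a)] $K_RT=TK_L$, $K_L\wt T=\wt TK_R$, $T^\dagger=T$ and $\wt T^\dagger=\wt T$.
\item[(b)] $\wt TT=1$ and $T\wt T=1$ on the solutions of \eqref{K}.
\item[(c)] The solutions of \eqref{K} that satisfy the equivalent conditions
\begin{equation}\label{sub}
\Phi_R=T\Phi_L,\qquad \Phi_L=\wt T\Phi_R
\end{equation}
form a ghost-free space.
\item[(d)] The conditions \eqref{sub} are covariant under all orthochronous Lorentz transformations, reflections included.
\item[(e)] As $F\to0$ in the frames used below, the degrees of $T$ and $\wt T$ stay bounded, their coefficients converge, and \eqref{sub} becomes the free Weinberg-Joos equation on the mass shell.
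\end{itemize}}

By (a), $\Phi_L$ remains an arbitrary solution of $K_L\Phi_L=0$, so there are $2j+1$ polarizations. By (b), the physical solutions are selected by the projector
\begin{equation}
\frac12(1+\Gamma),\qquad \Gamma=\begin{pmatrix}0&\wt T\\ T&0\end{pmatrix}.
\end{equation}
This is a differential operator, so the projected commutator function of \eqref{K} still vanishes at spacelike separations.

For $j=\frac12$ one takes $T=\Pi$, $\wt T=\wt\Pi$, and we assume $j\geq1$ in the proof. To obtain (d) it suffices to treat one field in each Lorentz orbit, to make \eqref{sub} invariant under the transformations that leave this field fixed, and to transport the result along the orbit. Every orbit contains either a parallel or a crossed field.

\section{The subsidiary condition in parallel electric and magnetic fields}\label{sec3}

We first turn the operators into matrix functions of one complex variable $z$. Solutions are then easy to write down near two segments of the $z$ plane, and also away from them. A factorization joins these pieces into a polynomial.

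\subsection{Conserved operators and their symbols}

Let both fields point along the third axis, and put
\begin{equation}
u=\pi_0+\pi_3,\quad v=\pi_0-\pi_3,\quad a=\pi_1+i\pi_2,\quad \alpha=-ieE_3,\quad \beta=eB_3\geq0 .
\end{equation}
Then $\Pi=\left(\begin{smallmatrix}u&a^\dagger\\ a&v\end{smallmatrix}\right)$, and the only nonzero commutators are $[u,v]=2\alpha$ and $[a,a^\dagger]=2\beta$. Define $X=\frac12\{u,v\}$ and $Y=\frac12\{a,a^\dagger\}$.

Consider the lattice of sites $(p,q)$ with $p,q\in\{-j,\dots,j\}$. Place the component $J_3=k$ of $\Phi_L$ at $(k,k)$, and that of $\Phi_R$ at $(-k,k)$. At the site $(p,q)$ set
\begin{equation}
z=X-2\alpha p,\qquad y=Y-2\beta q .
\end{equation}
Both wave operators now read $z-y-1$. Let $u$ lower and $v$ raise $p$ by one unit, and let $a$ lower and $a^\dagger$ raise $q$ by one unit. Because $Xu=u(X-2\alpha)$, $Ya^\dagger=a^\dagger(Y+2\beta)$, and similarly for $v$ and $a$, all four steps commute with $z$ and $y$. Label an edge of the lattice by the midpoint $r$ of the coordinate that changes, so that $|r|\leq j-\frac12$. Crossing it and returning, from either side, gives
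\begin{equation}\label{edge}
z+2\alpha r\quad(p\mbox{-edge}),\qquad y+2\beta r\quad(q\mbox{-edge}).
\end{equation}

Call an operator between fields of either chirality {\em admissible} if each entry is a polynomial $P(z)$ times the shortest monomial in $u,v,a,a^\dagger$ joining the two sites. Admissible operators intertwine the wave operators. They are also covariant under boosts along, and rotations about, the third axis, since these monomials carry precisely the required weights.

Introduce commuting symbols $C$, $S$ with $C^2=z$, $S^2=z-1$, and put
\begin{equation}
C_r=C\Big(1+\frac{2\alpha r}{z}\Big)^{1/2},\qquad S_r=S\Big(1+\frac{2\beta r}{z-1}\Big)^{1/2}.
\end{equation}
The principal square roots are holomorphic and nonzero outside the segments
\begin{equation}
I_0=i(2j-1)|\alpha|\,[-1,1],\qquad I_1=1+(2j-1)\beta\,[-1,1].
\end{equation}
The bound \eqref{bound} says exactly that these segments are disjoint.

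The {\em weight} $w$ of an entry is the product of the $C_r$ and $S_r$ along a shortest path between its sites. The {\em symbol} of an admissible operator is the matrix with entries $wP(z)$. It determines the operator, and we use the same letter for both. On solutions $y=z-1$, and \eqref{edge} shows that operators then compose as their symbols multiply. The adjoint operator has the symbol obtained by transposing and replacing $f(z)$ with $\overline{f(\bar z)}$, with $C$ and $S$ held fixed. We denote this operation by $\dagger$ too. Note that $C_r^\dagger=C_{-r}$ and $S_r^\dagger=S_r$.

The free Weinberg-Joos operator has the symbol
\begin{equation}
T_0={\rm Sym}^{2j}(C+S\sigma_1),\qquad T_0^{-1}={\rm Sym}^{2j}(C-S\sigma_1).
\end{equation}

\subsection{Reflections}

If $\alpha\beta\neq0$, no reflection preserves the background. If $\alpha=0$, space inversion does. It exchanges the chiralities and sends $u\leftrightarrow v$, $a\to-a$. If $\beta=0$, the reflection of the second axis does. It exchanges the chiralities, sends $a\leftrightarrow a^\dagger$, and rotates the spin through $180^\circ$ about that axis. In these two cases the mirror image of $\Phi_R=T\Phi_L$ is $\Phi_L=\Omega T\Omega^{-1}\Phi_R$, written in symbols, where
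\begin{equation}\label{Omega}
\Omega_{lk}=(-1)^{j-k}\delta_{lk}\quad(\alpha=0),\qquad
\Omega_{lk}=(-1)^{j-k}\delta_{l,-k}\quad(\beta=0).
\end{equation}
Both matrices obey $\Omega^\dagger=\Omega^{-1}=\pm\Omega$, $\Omega J_1\Omega^{-1}=-J_1$ and $\Omega T_0\Omega^{-1}=T_0^{-1}$. Reflection invariance therefore requires
\begin{equation}\label{par}
\Omega T\Omega^{-1}=T^{-1}.
\end{equation}
For $\alpha\beta\neq0$, all conditions involving $\Omega$ in this section are to be omitted.

\subsection{Inner and outer matrices}

Choose $0<\delta<1-(2j-1)\beta$. Enclose each $I_i$ in the interior of a closed elliptic disc $D_i'$, and $D_i'$ in the interior of another one, $D_i$. Take them symmetric about the real axis, with ${\rm Re}\,z<\delta$ on $D_0$ and ${\rm Re}\,z>\delta$ on $D_1$. Let $\cB$ be the Banach algebra of functions continuous on the two closed rings between $D_i'$ and $D_i$, and holomorphic in their interior. Cauchy's formula gives the splitting
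\begin{equation}
\cB=\cB_+\oplus\cB_- .
\end{equation}
Functions in $\cB_+$ extend holomorphically into $D_0\cup D_1$. Those in $\cB_-$ extend to the exterior of $D_0'\cup D_1'$ and vanish at infinity.

A matrix is {\em inner} if each entry is its weight times a function in $\cB_+$. It is {\em outer} if each entry is its weight times a function in $\cB_-+{\mathbb C}[z]$. Both properties are preserved by products and adjoints. By Liouville's theorem, {\em a matrix that is both inner and outer is the symbol of an admissible operator}.

The matrices $T_0^{\pm1}$ are outer, because the weights differ from their free values by invertible elements of $\cB_-+{\mathbb C}[z]$. On the rings they can be factorized. Define
\begin{equation}
\begin{aligned}
&\varphi=\int_0^1\frac{ds}{z-1-s^2z}, && t=\Big(\frac{S}{\sqrt{1-z}}\Big)^{2j}{\rm Sym}^{2j}\sigma_1 &&\mbox{on }D_0,\\
&\varphi=\int_0^1\frac{ds}{z-s^2(z-1)}, && t=\Big(\frac{C}{\sqrt z}\Big)^{2j}{\bf 1} &&\mbox{on }D_1 .
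\end{aligned}
\end{equation}
Then $\varphi\in\cB_+$, and $CS\varphi$ equals ${\rm artanh}(C/S)$ on $D_0$ and ${\rm artanh}(S/C)$ on $D_1$. Hence $C+S\sigma_1$ equals $\exp(CS\varphi\,\sigma_1)$ times $S\sigma_1/\sqrt{1-z}$ on $D_0$, and times $C/\sqrt z$ on $D_1$. Taking symmetric powers gives
\begin{equation}\label{h}
T_0=h^\dagger\,t\,h,\qquad h=h^\dagger=\exp(CS\varphi J_1).
\end{equation}

The matrices $t^{\pm1}$ are inner also for $F\neq0$. Indeed, on $D_1$ they are diagonal, and the weight of a diagonal entry between opposite chiralities is $C^{2|k|}$ times a function holomorphic and nonzero on $D_1$. On $D_0$ they are antidiagonal, and the weight is $S^{2|k|}$ times a function holomorphic and nonzero on $D_0$. In both cases $2j-2|k|$ is even. Only $h$ needs to be corrected.

\subsection{The factorization}\label{sec34}

Let $\cA$ be the Banach algebra of matrices with entries $d_{lk}f_{lk}$, where $f_{lk}\in\cB$, and $d_{lk}$ is $1$ for even and $CS$ for odd $l-k$. We regard them as maps from left-handed to left-handed fields. Let $G$ be the group of invertible $U\in\cA$ with $U^\dagger\Omega U=\Omega$. Its real Lie algebra $\fg$ is the fixed set of the involution $\theta(A)=-\Omega^{-1}A^\dagger\Omega$. It contains $CS\varphi J_1$, so $h\in G$.

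We claim that {\em there is $U\in G$ such that $U^{\pm1}$ are outer and $(hU)^{\pm1}$ are inner}. The proof adapts two standard ideas on loop groups, Birkhoff factorization and the density of polynomial loops \cite{PS}.

\head{The linear problem:}
The weight of the $(l,k)$ entry is $d_{lk}\omega_{lk}(z)$. Here $\omega_{lk}$ is holomorphic and nonzero off the segments, and behaves as $z^{\nu_{lk}}$ at infinity, with $\nu_{lk}=2\lfloor|l-k|/2\rfloor$. Thus $\cB=\omega_{lk}\cB_+\oplus\omega_{lk}\cB_-$, and $\omega_{lk}\cB_-$ is the direct sum of $\cB_-$ and the polynomials of degree below $\nu_{lk}$. Consequently
\begin{equation}\label{split}
\cA=\cA_+\oplus\cA_-\oplus V .
\end{equation}
The summand $\cA_+$ is the closed subalgebra of inner matrices. In $\cA_-$ one has $f_{lk}\in\cB_-$, and in $V$ the $f_{lk}$ are polynomials of degree below $\nu_{lk}$. The space $V$ is finite dimensional, independent of $F$, and has zero diagonal.

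The involution $\theta$ preserves each summand, since the weights obey $w_{lk}^\dagger=w_{kl}$ for $\alpha=0$, and $w_{lk}^\dagger=w_{-k,-l}$ for $\beta=0$. So $\fg$ splits in the same way. Elements of $\cA_-$ are bounded at infinity, and their exponentials are outer. This need not hold for $V$, which requires a separate step.

\head{Generators with polynomial exponentials:}
Call a matrix in $\cA$ polynomial if all its $f_{lk}$ are. Call $A\in\fg$ {\em elementary} if $\exp(\tau A)$ is polynomial, of bounded degree, for all real $\tau$. We show that every polynomial element of $\fg$ with zero diagonal is a finite sum of elementary ones.

If $\Omega$ is absent or antidiagonal, split the element into its strictly upper and lower triangular parts. Both are nilpotent, and both belong to $\fg$, because $\theta$ preserves $l-k$.

If $\Omega$ is diagonal, pick three components, relabelled $1,2,3$, with $\Omega_{11}=\Omega_{33}=-\Omega_{22}$. Let $\sE_{lk}$ be the matrix units. Let $R$ equal $2z-1+2CS\sigma_1$ on the components $1,2$, and the identity on the others. Since $(2z-1)^2-4C^2S^2=1$, the matrices $R^{\pm1}$ are polynomial and lie in $G$. For $\lambda\in{\mathbb C}$ the constant matrix $Z=\lambda\sE_{13}-\bar\lambda\sE_{31}$ lies in $\fg$. Therefore
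\begin{equation}
R^nZR^{-n}=c_nZ+s_n(\lambda\sE_{23}+\bar\lambda\sE_{32}),\qquad
c_n+s_n\sigma_1=(2z-1+2CS\sigma_1)^n,
\end{equation}
is elementary for every integer $n$. Here $c_n=c_{-n}$ is a real polynomial of degree $|n|$. For $n\neq0$, $s_n=-s_{-n}$ is $CS$ times a real polynomial of degree $|n|-1$. The sums and differences for $\pm n$ thus span all polynomial elements of $\fg$ supported on the pair $\{1,3\}$ or on the pair $\{2,3\}$. Since there are at least three components, and both signs occur in $\Omega$, every pair of components can play one of these two roles.

\head{Matrices close to the identity:}
Write each vector $v_i$ of a real basis of $V\cap\fg$ as a sum $\sum_nA_{in}$ of elementary matrices, and put $U_V(\tau)=\prod_{i,n}\exp(\tau_iA_{in})$ in some fixed order. Consider the map
\begin{equation}\label{chart}
(A_+,A_-,\tau)\longmapsto e^{A_+}\,e^{A_-}\,U_V(\tau)\in G,\qquad A_\pm\in\cA_\pm\cap\fg .
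\end{equation}
Its derivative at the origin is $A_++A_-+\sum_i\tau_iv_i$, an isomorphism onto $\fg$ by \eqref{split}. By the inverse function theorem, every element of $G$ close to the identity is of the form \eqref{chart}. The first factor is inner, the other two are outer, and the same holds for their inverses.

\head{The matrix $h$:}
By Runge's theorem, $\varphi$ is a uniform limit on $D_0\cup D_1$ of polynomials $P$, which can be taken real. Each $CSPJ_1$ is a finite sum of elementary matrices. The Lie product formula, $e^{A+A'}=\lim_n(e^{A/n}e^{A'/n})^n$, then shows that $h$ is a limit of finite products of exponentials of elementary matrices. Choose such a product $U_1$ for which $hU_1^{-1}$ is of the form \eqref{chart}. Then $U=(e^{A_-}U_VU_1)^{-1}$ satisfies $hU=e^{A_+}$, and the claim is proved.

\subsection{The deformed Weinberg-Joos operator}

With this $U$, and with the aid of \eqref{h}, we define
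\begin{equation}\label{T}
T=U^\dagger\,T_0\,U=(hU)^\dagger\,t\,(hU),\qquad \wt T=T^{-1}.
\end{equation}
The first expression shows that $T^{\pm1}$ are outer, and the second that they are inner. They are therefore symbols of admissible differential operators. They are self-adjoint and mutually inverse, which proves (a) and (b). From $U\in G$ we have $\Omega U^\dagger\Omega^{-1}=U^{-1}$ and $\Omega U\Omega^{-1}=(U^\dagger)^{-1}$. This gives \eqref{par}, and with it (d).

For (e), keep the ellipses fixed and let $F\to0$. Let $H_F$ be obtained from $CS\varphi J_1$ by replacing $CS$ with $C_rS_r$ in the entries across the edge $r$. Then $H_F\in\cA_+\cap\fg$, and $e^{-H_F}h=1+O(F)$. Parametrize $A_+$ by the functions that multiply the weights. The map \eqref{chart} then depends smoothly on $F$, in each of the three cases for $\Omega$. The implicit function theorem gives
\begin{equation}
e^{-H_F}h=e^{A_+}e^{A_-}U_V(\tau),\qquad A_\pm,\ \tau=O(F).
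\end{equation}
For weak fields we use $U=(e^{A_-}U_V)^{-1}$ in \eqref{T}. The order of growth of $U^{\pm1}$ at infinity is bounded independently of $F$, and $U=1+O(F)$ on the rings. The polynomials in $T^{\pm1}$ thus have bounded degree and converge on the rings to those in $T_0^{\pm1}$. Hence their coefficients converge.

\section{The explicit degrees of freedom and their norms}\label{sec4}

\subsection{Landau multiplets}

Choose a gauge with $\pi_0=i\partial_0$ and $\pi_3=p_3+eE_3x^0$. For $\beta>0$ let $|N\rangle$ be the normalized Landau states, with $Y=\beta(2N+1)$ and the degeneracy label suppressed. The solutions decompose into mutually orthogonal multiplets,
\begin{equation}
(\Phi_L)_k=\psi_k(x^0)\,e^{ip_3x^3}\,|N_k\rangle ,
\end{equation}
in which $N_k-k$ does not depend on $k$. Components with $N_k<0$ are absent. On a multiplet $z$ is the number
\begin{equation}\label{spec}
z=1+\beta(2N_k+1-2k)\geq1-(2j-1)\beta>0 ,
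\end{equation}
and $a$, $a^\dagger$ act across the edge $r$ as the number $S_r=\sqrt{z-1+2\beta r}$. For $\beta=0$ one uses transverse plane waves with suitable phases, and has $z=1+p_\perp^2$, $S_r=|p_\perp|$.

\subsection{Positivity of the symbol}

Evaluate the symbol \eqref{T} at this $z$, with the principal roots $C_r=\sqrt{z+2\alpha r}$, and restrict it to the components that are present. The resulting numerical matrix $T(z)$ is positive definite, for the following reasons.

If $z\notin D_1$, then $z$ lies to the right of $I_1$. All components are present, and $C=\cosh\zeta$, $S=\sinh\zeta$ with real $\zeta$. Hence $T_0=e^{2\zeta J_1}>0$ and $T(z)=U(z)^\dagger T_0U(z)>0$.

If $z\in D_1$, we use the second expression in \eqref{T}, in which $t$ evaluates to the identity. Should some components be absent, the edge below the lowest present one has $S_r=0$. Every inner matrix is then block diagonal with respect to the present and absent components. On the present block the $S_r$ are real, and $\dagger$ is the ordinary adjoint. Thus $T(z)=b^\dagger b$, where $b$ is that block of $hU$. It is invertible because $(hU)^{-1}$ is inner.

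For comparison, take $j=1$ and $\alpha=0$. The minimally coupled operator gives
\begin{equation}\label{det}
T_W(z)=\begin{pmatrix}
z&\sqrt2\,CS_{1/2}&S_{1/2}S_{-1/2}\\
\sqrt2\,CS_{1/2}&2z-1&\sqrt2\,CS_{-1/2}\\
S_{1/2}S_{-1/2}&\sqrt2\,CS_{-1/2}&z\end{pmatrix},\qquad
\det T_W(z)=1-\beta^2(2z+1).
\end{equation}
This is indefinite on sufficiently high Landau levels, however weak the field.

\subsection{The longitudinal motion}

Let $\cE_p$ be the two-dimensional space of solutions of the ordinary differential equation $X\psi=(z+2\alpha p)\psi$, so that $\psi_k\in\cE_k$. By \eqref{edge}, the map $u/C_{p-1/2}$ from $\cE_p$ to $\cE_{p-1}$ has the inverse $v/C_{p-1/2}$. We use these maps to identify all the $\cE_p$. Then $u$ and $v$ act as the numbers $C_r$, and $T$ acts as the matrix $T(z)$. Being differential operators with polynomial coefficients, the identifications preserve the sign of the frequency at early and at late times.

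Since $\pi_3$ is a real function, the pairing in \eqref{Q} equals $\overline{u\chi}\,\phi+\bar\chi\,v\phi$, and also $\overline{v\chi}\,\phi+\bar\chi\,u\phi$. For $\phi\in\cE_p$ and $\chi\in\cE_{1-p}$, these two forms and $\bar\alpha=-\alpha$ give
\begin{equation}\label{ladder}
\langle\chi,u\phi\rangle=\overline{u\chi}\,u\phi+\big(z+\alpha(2p-1)\big)\bar\chi\phi=\langle u\chi,\phi\rangle .
\end{equation}
As $\overline{C_r}=C_{-r}$, all the pairings between $\cE_{-p}$ and $\cE_p$ become one and the same form, $Q_0$. For integer $j$, taking $p=0$ shows that $Q_0$ is the Klein-Gordon form of a scalar of squared mass $z>0$. For half-integer $j$, taking $p=\frac12$ in \eqref{ladder} gives the positive Dirac norm,
\begin{equation}
Q_0(\phi,\phi)=z^{-1/2}\big(|u\phi|^2+z|\phi|^2\big).
\end{equation}
On a multiplet obeying \eqref{sub} we therefore have
\begin{equation}
Q=2\sum_{l,k}T_{lk}(z)\,Q_0(\psi_l,\psi_k).
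\end{equation}
Diagonalizing $T(z)>0$ turns this into a sum of copies of $Q_0$. This proves (c), for any strength of the electric field.

\section{The subsidiary condition in crossed fields}\label{sec5}

Take $\mathbf E=(E,0,0)$, $\mathbf B=(0,-E,0)$ and $\kappa=2eE$. The only nonzero commutator among $u,v,\pi_1,\pi_2$ is $[v,\pi_1]=i\kappa$. With $K_0=uv-a^\dagger a-1$ and $J_+=J_1+iJ_2$ one finds
\begin{equation}
K_L=K_0+i\kappa J_+,\qquad WK_L=K_0W,\qquad W=\exp(a^\dagger J_+/u).
\end{equation}
The matrix $W$ is the spin factor of Volkov's solution \cite{Volkov}. For any matrix polynomial $M$ in $\xi=\kappa u$, the operator
\begin{equation}
T[M]=W^\dagger\big(u^{l+k}M_{lk}(\xi)\big)W
\end{equation}
intertwines $K_L$ with $K_R$, but may have a pole in $u$ of order up to $6j$.

The background is preserved by the null rotations, $a\to a+cu$, $v\to v+\bar ca+ca^\dagger+|c|^2u$, and by the reflection of the second axis. Under the former $W\to We^{\bar cJ_+}$, so $T[M]$ is covariant. Its mirror image under the latter is
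\begin{equation}
W^{-1}\big(u^{-l-k}\wt M_{lk}\big)(W^\dagger)^{-1},\qquad \wt M=\Omega M\Omega^{-1},
\end{equation}
with the antidiagonal $\Omega$ of \eqref{Omega}. We need a positive $M$ with $\wt MM=1$ for which the pole can be removed on shell.

\subsection{A formal solution}

In $(W^\dagger)^{-1}T_WW^{-1}$, eliminate $v$ by dividing by $K_0$ on the right. The remainder is unique, and is a polynomial in $a$, $a^\dagger$, $\kappa$ and $u^{\pm1}$. It is invariant under the null rotations, and thus independent of $a$ and $a^\dagger$. Covariance under the boosts $u\to\lambda u$, $v\to v/\lambda$, $\kappa\to\kappa/\lambda$ then shows that $T_W=T[M_W]$ on shell, with a polynomial $M_W(\xi)$. By \eqref{TW} and $T_W^\dagger=T_W$, it is Hermitian for real $\xi$. The triangular decomposition of the free $\Pi$ gives $M_W(0)=1$.

The formal power series
\begin{equation}
M_f=M_W\big(\wt M_WM_W\big)^{-1/2}
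\end{equation}
is Hermitian and obeys $\wt M_fM_f=1$. Both facts follow from $M_Wf(\wt M_WM_W)=f(M_W\wt M_W)M_W$. Hence $A=\log M_f$ is Hermitian and anticommutes with $\Omega$. Its coefficients lie in the Lie algebra $su(\Omega)$ of traceless matrices with $A^\dagger\Omega+\Omega A=0$.

\subsection{The polynomial solution}

One of $\Omega$, $i\Omega$ is an indefinite Hermitian form, so $su(\Omega)$ is simple and noncompact. Its nilpotent elements span a nonzero ideal, and hence the whole algebra.

Suppose that a finite product $U(\xi)$ of factors $\exp(\xi^nZ)$, with nilpotent $Z\in su(\Omega)$, agrees with $e^{A/2}$ below order $\xi^r$. The coefficient of $\xi^r$ in $U^{-1}e^{A/2}$ lies in $su(\Omega)$, and is a sum of nilpotent elements $Z_i$. Multiplying $U$ by $\prod_i\exp(\xi^rZ_i)$ improves the agreement by one order. Starting from $U=1$, we obtain a polynomial $U$ with $U^\dagger\Omega U=\Omega$ and $U=e^{A/2}+O(\xi^{6j})$. Then $M=U^\dagger U$ is positive definite for all real $\xi$, obeys $\wt MM=1$, and equals $M_f+O(\xi^{6j})$.

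Let $P(x)$ be the Taylor polynomial of $x^{-1/2}$ at $x=1$, of degree $6j-1$. Define
\begin{equation}
T=T_W\,P\big(\wt T_WT_W\big)+T\big[M-M_WP(\wt M_WM_W)\big],
\end{equation}
and let $\wt T$ be its mirror image. The matrix in square brackets is divisible by $\xi^{6j}$, which cancels the pole. Thus $T$ is a polynomial in the $\pi_\mu$ and $\kappa$, and (a), (d) and (e) hold.

On shell $T=T[M]$, so some power of $u$ times $\wt TT-1$ is a left multiple of $K_L$. This power can be cancelled, because $u$ is central, and modulo $u$ the operator $K_L=-a^\dagger a-1+i\kappa J_+$ is not a zero divisor. Together with its mirror image, this proves (b).

Finally, take a gauge potential depending only on $x^0+x^3$. On the Volkov modes $u$ is a nonzero number, positive for particles, and $W$ acts by multiplication. The flux of the current in \eqref{Q} through a plane of constant $x^0+x^3$ is a positive multiple of $u\,\Phi_L^\dagger T[M]\Phi_L$. Since $M>0$, its sign is $({\rm sgn}\,u)^{2j+1}$. This is (c), and the proof of the theorem is complete.

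\section{Gyromagnetic ratio, critical field and Compton scattering}\label{sec6}

\subsection{The necessity of $g=2$}

Let $g$ in \eqref{K} be arbitrary, and consider purely magnetic fields with $\beta\to0$. Suppose that operators $T$, polynomial in the $\pi_\mu$, map the solutions of $K_L$ to solutions of $K_R$ and have the free limit (e). Neither positivity nor parity is assumed.

At $p_3=0$, the mode with spin projection $k$ on the Landau level $N$ has, for either chirality, the frequency
\begin{equation}\label{freq}
\omega^2=1+\beta(2N+1-gk).
\end{equation}
Apply $T$ to the positive frequency mode with $k=j-1$, $N=0$. The image has a component with $k=j$, $N=1$. Its amplitude is $\sqrt{2\beta}$ times the coefficient of $a^\dagger$ in the normally ordered $T_{j,j-1}$, taken at $u=v=\omega$. The free entry is $\sqrt{2j}\,u^{2j-1}a^\dagger$, up to a multiple of $uv-a^\dagger a-1$. The coefficient therefore tends to $\sqrt{2j}$, and is nonzero for small $\beta$. Since $T$ preserves the frequency, \eqref{freq} requires $1-g(j-1)=3-gj$, that is,
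\begin{equation}
g=2 .
\end{equation}
This is the value found on other grounds in \cite{FPT}, \cite{CRS}. In particular, the ghosts of the $g=\frac23$ theory of \cite{DK}, \cite{DBK} cannot be removed by any such deformation of the Weinberg-Joos condition.

\subsection{The critical magnetic field}

Let $g=2$, $\mathbf E=0$ and $(2j-1)\beta>1$. The modes with $k=j$, $N=0$ have $\omega^2=p_3^2+1-(2j-1)\beta$, which is negative for small $p_3$. This is the instability familiar from charged vector fields. A condition $\Phi_R=T\Phi_L$ leaves $\Phi_L$ arbitrary, and so retains exponentially growing modes, on which the conserved form $Q$ must vanish. The bound \eqref{bound} therefore cannot be raised.

\subsection{Compton scattering in the forward direction}

Consider tree-level forward scattering in the theory \eqref{K}, with arbitrary $j$ and $g$. The target has momentum $p$, and both photons have momentum $q$. Choose the polarizations $\epsilon$, $\epsilon'$ orthogonal to $p$ and $q$. The one-photon vertices then reduce to their spin terms, ${\mathcal V}$ and ${\mathcal V}'$.

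For a plane wave moving along the third axis, $\mathbf B+i\mathbf E$ is a multiple of one fixed null vector, whatever the polarization, and so is $\mathbf B-i\mathbf E$. On each chirality ${\mathcal V}$ and ${\mathcal V}'$ are thus multiples of the same matrix, $J_+$ or $J_-$. The direct and exchange diagrams cancel,
\begin{equation}
\frac{{\mathcal V}'{\mathcal V}}{2p\cdot q}-\frac{{\mathcal V}{\mathcal V}'}{2p\cdot q}=0 .
\end{equation}
Only the contact term $2e^2\epsilon\cdot\epsilon'^*$ of scalar electrodynamics is left. Restoring the mass, we find in the laboratory frame
\begin{equation}
\frac{d\sigma}{d\Omega}\bigg|_{\rm forward}=\Big(\frac{e^2}{4\pi m}\Big)^2
\end{equation}
at all energies, for every spin and every $g$. The result of \cite{DK} is the case $j=\frac32$, $g=\frac23$. In this class of theories the forward cross section carries no information on the gyromagnetic ratio.

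\section{Conclusions}

We have shown that in a constant electromagnetic field the second order $(j,0)\oplus(0,j)$ theory with $g=2$ contains a local, causal, parity invariant and ghost-free theory of a single spin $j$. This holds for every spin, without expansion in the field strength, and up to the magnetic field at which the lowest Landau mode becomes unstable. No other gyromagnetic ratio admits a subsidiary condition of the form \eqref{sub} with the correct free limit.

The result has three limitations. First, \eqref{sub} is a conserved condition imposed on the solutions of a Lagrangian theory, as in the second order treatment of spin $\frac12$ \cite{FG}. We have not derived it as an Euler-Lagrange equation, as is done for the spin-$\frac32$ constraints in \cite{PR}, \cite{DS}. Second, for parallel fields $T$ is obtained from an existence proof. We claim neither uniqueness, nor minimal order, nor analyticity in $F_{\mu\nu}$. Third, the theorem concerns constant backgrounds, and makes no statement on the unitarity of Compton scattering at finite angles. A natural next step is to combine it with the derivative couplings of \cite{Cangemi}, \cite{FJOS}.

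\end{document}
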